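\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\form}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

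\title{The Arason--Pfister Hauptsatz fails over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the powers of the fundamental ideal $I$ in the Witt ring of symmetric bilinear forms over a local ring. Over a field the Arason--Pfister Hauptsatz says that a form with non-zero class in $I^n$ has rank at least $2^n$, so that $\bigcap_n I^n = 0$. We show that both statements fail for local rings in which $2$ is not invertible. First we compute the Witt ring of the local algebras over a perfect field of characteristic $2$ in which all squares are scalars. This gives, for each $n$, a finite local ring with a form of rank $2$ that is non-zero in $I^n$. We then pass to existentially closed algebras of this kind and find that $I^2 = I^3 \neq 0$. The intersection can also be non-zero for a reduced local ring of characteristic zero. In contrast, the Hauptsatz for quadratic forms holds over every local ring.
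\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}
The Witt ring $W(K)$ of a field $K$ is filtered by the powers of the ideal $I(K)$ of forms of even rank. Milnor asked two questions about this filtration \cite{milnor-k}: whether its graded pieces are given by $K$-theory modulo $2$, and whether $\bigcap_n I^n(K) = 0$. Together they ask whether a Witt class is determined by its rank modulo $2$, its discriminant and their higher analogues. The first question was answered by Kato \cite{kato} in characteristic $2$ and by Orlov, Vishik and Voevodsky \cite{ovv} in other characteristics. The second was answered by Arason and Pfister \cite{arason-pfister}, who deduced this \emph{Krull intersection theorem} from their \emph{Hauptsatz}: a form whose class is a non-zero element of $I^n(K)$ has rank at least $2^n$. The Hauptsatz is true for symmetric bilinear forms over fields of every characteristic, see \cite{ekm}.

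Much of the theory of Witt rings was extended to local and semilocal rings by Knebusch \cite{knebusch} and Baeza \cite{baeza}, without assuming that $2$ is invertible. Milnor's questions make sense in that generality, and \cite{auel} surveys their versions over rings and schemes. When $2$ is invertible the filtration is well understood. The graded pieces were identified with \'etale cohomology by Jacobson \cite{jacobson}, following work of Kerz \cite{kerz} on rings containing an infinite field, and further theorems about fields are extended to semilocal rings in \cite{gille}. Less is known when $2$ is not invertible. Rogers and Schlichting \cite{rogers-schlichting} showed that the Grothendieck--Witt group still has the same presentation as for a field, provided that the residue field is not $\F_2$. To our knowledge, it was not known whether the intersection theorem holds for all local rings.

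In this paper we show that it does not. Our approach is to fix a perfect field $k$ of characteristic $2$ and to consider only those local $k$-algebras in which every square lies in $k$. In this class the Witt group turns out to depend only on the maximal ideal as a vector space. So a non-zero Witt class stays non-zero in every extension within the class. The powers of $I$, on the other hand, depend on the multiplication, and they grow when elements acquire factorisations. We can therefore adjoin factorisations freely and push a class arbitrarily far down the filtration, with no risk of killing it.

\textbf{Main results.} For a local ring $A$ we write $W(A)$ for the Witt ring of unimodular symmetric bilinear forms and $I^n(A)$ for the powers of its fundamental ideal, see section \ref{subsec:witt-rings}.
\begin{theorem}
\label{thm:main}
Let $k$ be a perfect field of characteristic $2$. There is a local $k$-algebra $A$ with residue field $k$ such that $I^2(A) = I^3(A) \neq 0$. In particular,
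\[
\bigcap_{n \geq 1} I^n(A) = I^2(A) \neq 0.
\]
\end{theorem}
A non-zero intersection cannot be larger than this (Remark \ref{rem:optimal}). As $k$ may be algebraically closed, the failure is not caused by a small residue field. The ring in Theorem \ref{thm:main} is not noetherian, and we do not decide whether the intersection theorem holds for noetherian local rings (Question \ref{q:noetherian}). The Hauptsatz itself already fails for finite rings, and no weaker bound that tends to infinity with $n$ can replace $2^n$.
\begin{theorem}
\label{thm:finite}
For every $n \geq 2$ there are a finite local ring $A$ and a form of rank $2$ over $A$ whose class is a non-zero element of $I^n(A)$.
\end{theorem}
The rings in these two theorems have characteristic $2$ and many nilpotent elements. Neither feature is needed.
\begin{theorem}
\label{thm:reduced}
There are a reduced, $\Z$-torsion-free local ring $R$ and a form of rank $2$ over $R$ whose class is a non-zero element of $\bigcap_{n \geq 1} I^n(R)$.
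\end{theorem}
When $2$ is not invertible, quadratic forms are different from symmetric bilinear forms. Their Witt group has its own filtration $I_q^n(A)$, see section \ref{subsec:quadratic-forms}, and there the answer is the opposite one.
\begin{theorem}
\label{thm:quadratic}
Let $A$ be any local ring and let $n \geq 1$. A non-singular quadratic form of rank less than $2^n$ whose class lies in $I_q^n(A)$ is hyperbolic. In particular, $\bigcap_{n \geq 1} I_q^n(A) = 0$.
\end{theorem}
Theorem \ref{thm:quadratic} is a short deduction, by a standard specialisation argument, from the Hauptsatz for fields and a theorem of \v{C}esnavi\v{c}ius \cite{cesnavicius}. We include it because it shows what the counterexamples depend on, and we do not claim it as new when $2$ is invertible. The proofs of the other three theorems use only the basic facts in section \ref{subsec:witt-rings}.

\textbf{Overview.} Section \ref{sec:preliminaries} fixes notation and lists the results that we quote. In section \ref{sec:witt-ring} we compute the Witt rings of our algebras and prove Theorem \ref{thm:finite}. In section \ref{sec:rich} we adjoin factorisations and prove Theorem \ref{thm:main}. Section \ref{sec:reduced} gives the example in characteristic zero. Section \ref{sec:comparison}, which is independent of sections \ref{sec:witt-ring} to \ref{sec:reduced}, treats quadratic forms and explains where the two theories differ.

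\section{Preliminaries}
\label{sec:preliminaries}
All rings are commutative and have a unit. Local rings are not assumed to be noetherian. We write $\m$ for the maximal ideal of a local ring $A$.

\subsection{Witt rings of local rings}
\label{subsec:witt-rings}
General references are \cite{baeza, milnor-husemoller}. Let $A$ be a local ring.
\begin{definition}
A \emph{form} over $A$ is a free $A$-module $M$ of finite rank with a symmetric bilinear map $b: M \times M \to A$ whose Gram matrix is invertible. It is \emph{metabolic} if $M$ has a direct summand $L$ of half its rank such that $b(L, L) = 0$.
\end{definition}
We write $\form{u_1, \ldots, u_r}$ for the diagonal form with entries $u_1, \ldots, u_r \in A^\times$. If $pq - 1$ is a unit then $[p, q]$ denotes the form with Gram matrix
\[
\begin{pmatrix} p & 1 \\ 1 & q \end{pmatrix}.
\]
\begin{definition}
Two forms are \emph{Witt equivalent} if they become isometric after adding a metabolic form to each. The equivalence classes form the \emph{Witt ring} $W(A)$ under orthogonal sum and tensor product. The \emph{fundamental ideal} $I(A)$ consists of the classes of even rank, and $I^n(A)$ is its $n$-th power.
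\end{definition}
We use the same notation for a form and its class. A homomorphism of local rings $A \to A'$ induces a ring homomorphism $W(A) \to W(A')$.
\begin{fact}
\label{fact:basic}
Let $A$ be a local ring.
\begin{enumerate}[label=(\roman*)]
\item In a suitable basis a metabolic form has Gram matrix $\left(\begin{smallmatrix} 0 & 1 \\ 1 & S \end{smallmatrix}\right)$, where all four blocks are square and $S$ is symmetric.
\item The group $W(A)$ is generated by the classes $\form{u}$ with $u \in A^\times$.
\end{enumerate}
\end{fact}
For (ii), adding $\form{1}$ to a form makes it diagonalisable over the residue field, and an orthogonal basis lifts to $A$ by the Gram--Schmidt process.

\subsection{Frobenius-trivial algebras}
\label{subsec:frobenius-trivial}
From now on $k$ is a perfect field of characteristic $2$.
\begin{definition}
A $k$-algebra $A$ is \emph{Frobenius-trivial} if $A = k \oplus \m$ for an ideal $\m$ such that $x^2 = 0$ for all $x \in \m$.
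\end{definition}
Such an algebra is local with residue field $k$, and the square of any element lies in $k$. As $k$ is perfect, every unit is a square times an element $1 + x$ with $x \in \m$. Note that $(1 + x)^{-1} = 1 + x$. We do not require that $\m^2 = 0$.
\begin{example}
\label{ex:truncated}
Every non-zero quotient of $k[x_1, \ldots, x_n]/(x_1^2, \ldots, x_n^2)$ is Frobenius-trivial, because squaring is additive.
\end{example}

\subsection{Quadratic forms}
\label{subsec:quadratic-forms}
This subsection is only used in section \ref{sec:comparison}. A quadratic form on a free module of finite rank is \emph{non-singular} if its polar form has an invertible Gram matrix. It is \emph{hyperbolic} if it is an orthogonal sum of copies of the plane $\Hyp$ given by $(x, y) \mapsto xy$. The non-singular quadratic forms over a local ring $A$, modulo the hyperbolic ones, form a $W(A)$-module $W_q(A)$, see \cite{baeza}.
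\begin{definition}
Let $I_q(A) \subseteq W_q(A)$ consist of the classes of even rank. For $n \geq 1$ we set $I_q^n(A) = I^{n-1}(A) I_q(A)$.
\end{definition}
If $2$ is invertible then taking polar forms identifies $I_q^n(A)$ with $I^n(A)$.
\begin{fact}[{\cite{arason-pfister}}]
\label{fact:hauptsatz}
Let $K$ be a field of characteristic zero. A non-singular quadratic form of rank less than $2^n$ whose class lies in $I_q^n(K)$ is hyperbolic.
\end{fact}
\begin{fact}[{see \cite[Appendix C]{conrad}}]
\label{fact:orthogonal-group}
For $m \geq 1$ the orthogonal group $\mathrm{O}_{2m}$ of $\Hyp^m$ is smooth and affine over $\Z$. Non-singular quadratic forms of rank $2m$ are \'etale locally hyperbolic, so they correspond to $\mathrm{O}_{2m}$-torsors. The Dickson invariant $\mathrm{O}_{2m} \to \Z/2$ has a section, and its kernel $\mathrm{SO}_{2m}$ is a split reductive group.
\end{fact}
We need only the following special case of the main theorem of \cite{cesnavicius}.
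\begin{fact}[{\cite{cesnavicius}}]
\label{fact:grothendieck-serre}
Let $R$ be a local ring of a smooth $\Z$-scheme and let $G$ be a split reductive group over $R$. A $G$-torsor over $R$ that is trivial over the fraction field of $R$ is trivial.
\end{fact}

\section{The Witt ring of a Frobenius-trivial algebra}
\label{sec:witt-ring}
In this section $A = k \oplus \m$ is a Frobenius-trivial algebra. The form $\form{1, 1}$ is metabolic, so $2 = 0$ in $W(A)$.
\begin{definition}
For $x, y \in \m$ we define the following elements of $I(A)$:
\[
\pi(x) = \form{1, 1 + x}, \qquad x \wedge y = \pi(x + y) + \pi(x) + \pi(y).
\]
\end{definition}
We have $\pi(0) = 0$ and $x \wedge y = y \wedge x$. By Fact \ref{fact:basic}(ii) the classes $\pi(x)$ generate $I(A)$ as a group. The relations between them come from the next lemma, which says that in a Lagrangian the off-diagonal products only need to vanish modulo $\m$.
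\begin{lemma}
\label{lem:metabolic}
Let $(M, b)$ be a form of rank $2r$ over $A$. Suppose that $f_1, \ldots, f_r \in M$ are linearly independent modulo $\m$, and that $b(f_i, f_i) = 0$ and $b(f_i, f_j) \in \m$ for all $i, j$. Then $(M, b)$ is metabolic.
\end{lemma}
\begin{proof}
Let $1 \leq s \leq r$ and suppose that each of $f_1, \ldots, f_{s-1}$ is orthogonal to all of $f_1, \ldots, f_r$. As the $f_j$ are part of a basis and $b$ is unimodular, there is $g \in M$ with $b(g, f_s) = 1$ and $b(g, f_j) = 0$ for $j \neq s$. For $j > s$ put $t_j = b(f_j, f_s) \in \m$ and replace $f_j$ by $f_j' = f_j + t_j g$. Then $f_j'$ is orthogonal to $f_1, \ldots, f_s$, and
\[
b(f_j', f_j') = b(f_j, f_j) + t_j^2 b(g, g) = 0.
\]
Nothing has changed modulo $\m$, so the hypotheses still hold, and now $f_s$ is also orthogonal to the whole family. After $r$ steps the family spans a direct summand of rank $r$ on which $b$ vanishes.
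\end{proof}
\begin{proposition}
\label{prop:bilinear}
For all $x, y, z \in \m$ and $\lambda \in k$ we have:
\begin{enumerate}[label=(\roman*)]
\item $(x + y) \wedge z = x \wedge z + y \wedge z$,
\item $x \wedge \lambda x = 0$,
\item $x \wedge \lambda y = \lambda x \wedge y$.
\end{enumerate}
\end{proposition}
\begin{proof}
\underline{(i)} For $v \in \F_2^3$ put $u_v = 1 + v_1 x + v_2 y + v_3 z$. The sum of the two sides of (i) is $\sum_v \form{u_v}$. This is the class of the form $b(f, g) = \sum_v u_v f(v) g(v)$ on the module of functions $\F_2^3 \to A$, which has rank $8$. Consider the four functions $1, v_1, v_2, v_3$, which are linearly independent modulo $\m$. A polynomial in $v$ of degree at most $2$ sums to zero over $\F_2^3$. If $f$ is one of our functions then $f^2 = f$, and so $b(f, f) = \sum_v u_v f(v) = 0$. If $f$ and $g$ are two of them then $b(f, g)$ is congruent to $\sum_v f(v) g(v) = 0$ modulo $\m$. So $b$ is metabolic by Lemma \ref{lem:metabolic}.

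\underline{(ii)} Write $\lambda = s^2$ with $s \in k$. The class $x \wedge \lambda x$ is represented by
\[
\form{1,\ 1 + x,\ 1 + \lambda x,\ 1 + x + \lambda x}.
\]
The vectors $(1, 1, 1, 1)$ and $(1 + s, s, 1, 0)$ are isotropic and linearly independent modulo $\m$. Their product is $(s + \lambda) x \in \m$, so Lemma \ref{lem:metabolic} applies again.

\underline{(iii)} Expand $(x + y) \wedge \lambda(x + y) = 0$ using (i) and (ii).
\end{proof}
To see that there are no further relations we need an invariant. For fields $K$ of characteristic $2$ the invariant below, with values in $K \otimes_{K^2} K$, goes back to the work of Milnor \cite{milnor-two} and Kato \cite{kato}.
\begin{proposition}
\label{prop:invariant}
For a matrix $B$ over $A$, let $B_1$ and $B_2$ be its images over $A \otimes_k A$ under $a \mapsto a \otimes 1$ and $a \mapsto 1 \otimes a$. Sending a form with Gram matrix $B$ to $\tr(B_1 B_2^{-1})$ defines a ring homomorphism $\mu: W(A) \to A \otimes_k A$.
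\end{proposition}
\begin{proof}
We first check that the value does not depend on the basis. Replacing $B$ by $G^T B G$ changes it to
\[
\tr(H^T B_1 H B_2^{-1}), \qquad \text{where } H = G_1 G_2^{-1}.
\]
As $A$ is local, we may assume that $G$ is either an elementary matrix with off-diagonal entry $t$, or a diagonal matrix with one entry $u \in A^\times$ and all other diagonal entries $1$. Then $H = 1 + \varepsilon E$, where $E$ is a matrix unit and $\varepsilon = t \otimes 1 + 1 \otimes t$ or $\varepsilon = u \otimes u^{-1} + 1 \otimes 1$ respectively. In both cases $\varepsilon^2 = 0$, because $t^2$ and $u^2$ lie in $k$. So
\[
H^T B_1 H = B_1 + \varepsilon(C + C^T), \qquad \text{where } C = B_1 E.
\]
Since $B_2^{-1}$ is symmetric we have $\tr(C^T B_2^{-1}) = \tr(C B_2^{-1})$, and the two extra terms cancel.

The value is clearly additive on orthogonal sums and multiplicative on tensor products. Finally, if $B = \left(\begin{smallmatrix} 0 & 1 \\ 1 & S \end{smallmatrix}\right)$ then $B^{-1} = \left(\begin{smallmatrix} S & 1 \\ 1 & 0 \end{smallmatrix}\right)$. So both diagonal blocks of $B_1 B_2^{-1}$ are the identity and the trace is zero. By Fact \ref{fact:basic}(i) the value thus vanishes on metabolic forms.
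\end{proof}
We have $\mu(\form{1 + x}) = (1 + x) \otimes (1 + x)$, and therefore
\begin{equation}
\label{eq:mu}
\mu(\pi(x)) = x \otimes 1 + 1 \otimes x + x \otimes x, \qquad \mu(x \wedge y) = x \otimes y + y \otimes x.
\end{equation}
\begin{theorem}
\label{thm:structure}
The homomorphism $\mu$ is injective. If $(e_i)$ is a linearly ordered basis of $\m$ over $k$ then every element of $I(A)$ is uniquely of the form
\[
\sum_i \pi(\lambda_i e_i) + \sum_{i < j} \lambda_{ij} e_i \wedge e_j,
\]
with $\lambda_i, \lambda_{ij} \in k$ almost all zero.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bilinear} the maps $\lambda \mapsto \pi(\lambda e_i)$ and $\lambda \mapsto \lambda e_i \wedge e_j$ are additive, so the displayed elements form a subgroup. By the same proposition and the identity $\pi(x + y) = \pi(x) + \pi(y) + x \wedge y$, this subgroup contains every $\pi(x)$. So it is all of $I(A)$.

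By \eqref{eq:mu}, the image of the displayed element under $\mu$ has coefficient $\lambda_i$ at $e_i \otimes 1$ and coefficient $\lambda_{ij}$ at $e_i \otimes e_j$ for $i < j$. This proves uniqueness, and injectivity on $I(A)$. The image of a class of odd rank has coefficient $1$ at $1 \otimes 1$, so $\mu$ is injective on $W(A)$.
\end{proof}
\begin{corollary}
\label{cor:binary}
Let $x, y \in \m$ be linearly independent over $k$, with $xy = 0$. Then $x \wedge y = [x, y] \neq 0$ in $W(A)$.
\end{corollary}
\begin{proof}
The Gram matrices of $[x, y]$ and $[y, x]$ are inverse to each other. So we find $\mu([x, y]) = x \otimes y + y \otimes x$, which is non-zero. Now use \eqref{eq:mu} and Theorem \ref{thm:structure}.
\end{proof}
The multiplication of $\m$ does not appear in the description of the group $I(A)$ in Theorem \ref{thm:structure}. It does appear in the ring structure.
\begin{proposition}
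\label{prop:products}
For all $x, y, z \in \m$ we have:
\begin{enumerate}[label=(\roman*)]
\item $\pi(x) \pi(y) = \pi(xy) + x \wedge y + (x + y) \wedge xy$,
\item $\pi(x) (y \wedge z) = xy \wedge z + y \wedge xz + xy \wedge xz$.
\end{enumerate}
\end{proposition}
\begin{proof}
Multiplying out gives $\pi(x) \pi(y) = \pi(x) + \pi(y) + \pi(x + y + xy)$. Applying the definition of $\wedge$ twice to the last term gives (i). For (ii) we add the three instances of (i) in which the second argument is $y + z$, $y$ and $z$. The terms $x \wedge y$ and $x \wedge xy$ are additive in $y$, so they contribute nothing. The term $\pi(xy)$ contributes $xy \wedge xz$, and the term $y \wedge xy$ contributes $y \wedge xz + z \wedge xy$.
\end{proof}
\begin{corollary}
\label{cor:descent}
If $r \geq 1$ and $x_1, \ldots, x_r, z \in \m$ satisfy $x_i z = 0$ for all $i$, then
\[
x_1 \cdots x_r \wedge z = \pi(x_1) \cdots \pi(x_r) \pi(z) \in I^{r+1}(A).
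\]
\end{corollary}
\begin{proof}
The case $r = 1$ is Proposition \ref{prop:products}(i). If $xz = 0$ then Proposition \ref{prop:products}(ii) reads $\pi(x)(y \wedge z) = xy \wedge z$, which is the induction step.
\end{proof}
\begin{repeated-theorem}[Theorem \ref{thm:finite}]
For every $n \geq 2$ there are a finite local ring $A$ and a form of rank $2$ over $A$ whose class is a non-zero element of $I^n(A)$.
\end{repeated-theorem}
\begin{proof}
Take $k = \F_2$ and
\[
A = \F_2[x_1, \ldots, x_{n-1}, z] / (z^2,\ x_i^2,\ x_i z : 1 \leq i < n).
\]
This algebra is Frobenius-trivial (Example \ref{ex:truncated}). It has a basis consisting of $z$ and the square-free monomials in the $x_i$. So $w = x_1 \cdots x_{n-1}$ and $z$ are linearly independent, and $wz = 0$. By Corollaries \ref{cor:binary} and \ref{cor:descent} the class of $[w, z]$ is non-zero and lies in $I^n(A)$.
\end{proof}

\section{Rich algebras}
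\label{sec:rich}
We now pass to algebras in which Corollary \ref{cor:descent} applies as often as it can.
\begin{definition}
\label{def:rich}
A Frobenius-trivial algebra $A$ is \emph{rich} if for all $w, z \in \m$ with $wz = 0$ there are $x, y \in \m$ such that $w = xy$ and $xz = yz = 0$.
\end{definition}
Taking $z = 0$ shows that in a rich algebra every element of $\m$ is a product of two elements of $\m$.
\begin{lemma}
\label{lem:extension}
Let $A$ be Frobenius-trivial and let $w, z \in \m$ with $wz = 0$. There is a Frobenius-trivial algebra $A' \supseteq A$ whose maximal ideal contains elements $x$ and $y$ with $w = xy$ and $xz = yz = 0$.
\end{lemma}
\begin{proof}
Let $N$ be the $A$-module $A/(w, z)$, and let $P = Nx \oplus Ny$ be the sum of two copies of $N$. Define a symmetric $A$-bilinear map $\beta: P \times P \to A$ by
\[
\beta(ax + by,\ a'x + b'y) = (ab' + a'b) w.
\]
This is well defined because $w^2 = zw = 0$. Define a commutative multiplication on $A' = A \oplus P$ by
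\[
(a + p)(a' + p') = (aa' + \beta(p, p')) + (ap' + a'p).
\]
It is $A$-bilinear, so associativity only has to be checked for three elements of $P$. In that case both products are zero, because $\beta$ takes values in $wA$ and $wP = 0$. The subspace $\m \oplus P$ is an ideal of codimension one. Its elements have square zero, since $\beta(p, p) = 0$ for all $p \in P$. So $A'$ is Frobenius-trivial, and $x$ and $y$ are as required.
\end{proof}
\begin{proposition}
\label{prop:rich-exists}
Every Frobenius-trivial algebra embeds in a rich one.
\end{proposition}
\begin{proof}
The union of a chain of Frobenius-trivial algebras is Frobenius-trivial. Given $A_0$, well-order the pairs $(w, z)$ in its maximal ideal with $wz = 0$. Apply Lemma \ref{lem:extension} to each pair in turn, taking unions at limit stages. This gives $A_1 \supseteq A_0$ in which all these pairs have the required factorisation. Repeating the construction gives $A_0 \subseteq A_1 \subseteq A_2 \subseteq \ldots$, and the union of this chain is rich.
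\end{proof}
This is the usual construction of existentially closed structures, see \cite{hodges}. Indeed, Lemma \ref{lem:extension} shows that every existentially closed member of the class of Frobenius-trivial $k$-algebras is rich.
\begin{theorem}
\label{thm:rich}
If $A$ is rich then $I^2(A) = I^3(A)$.
\end{theorem}
\begin{proof}
Let $J \subseteq W(A)$ be the subgroup generated by the classes $w \wedge z$ with $wz = 0$. We first claim that
\begin{equation}
\label{eq:absorb}
\pi(x)(y \wedge z) \in J \qquad \text{for all } x, y, z \in \m.
\end{equation}
By Propositions \ref{prop:products}(ii) and \ref{prop:bilinear}(i) we have
\[
\pi(x)(y \wedge z) = x(y + z) \wedge (y + z) + xy \wedge y + xz \wedge z + xy \wedge xz.
\]
In each of these four terms the product of the two entries is divisible by the square of an element of $\m$, and is thus zero. This proves the claim.

Next, $J \subseteq I^3(A)$. Given $w, z \in \m$ with $wz = 0$, we use richness to write $w = xy$ with $xz = yz = 0$. Then $w \wedge z \in I^3(A)$ by Corollary \ref{cor:descent}.

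The group $I^2(A)$ is generated by the products $\pi(x) \pi(w)$ with $x, w \in \m$. By richness we can write $w = yz$ with $y, z \in \m$. Multiplying the formula for $\pi(y) \pi(z)$ in Proposition \ref{prop:products}(i) by $\pi(x)$ gives
\[
\pi(x) \pi(w) = \pi(x) \pi(y) \pi(z) + \pi(x)(y \wedge z) + \pi(x)((y + z) \wedge yz).
\]
The first term on the right lies in $I^3(A)$, and the other two lie in $J$ by \eqref{eq:absorb}. So $I^2(A) \subseteq I^3(A)$.
\end{proof}
\begin{repeated-theorem}[Theorem \ref{thm:main}]
Let $k$ be a perfect field of characteristic $2$. There is a local $k$-algebra $A$ with residue field $k$ such that $I^2(A) = I^3(A) \neq 0$. In particular,
\[
\bigcap_{n \geq 1} I^n(A) = I^2(A) \neq 0.
\]
\end{repeated-theorem}
\begin{proof}
By Proposition \ref{prop:rich-exists} there is a rich algebra $A$ containing $k[w, z]/(w^2, wz, z^2)$. By Theorem \ref{thm:rich} we have $I^2(A) = I^3(A)$, and multiplying repeatedly by $I(A)$ gives $I^n(A) = I^2(A)$ for all $n \geq 2$. The elements $w$ and $z$ remain linearly independent in $A$. So $\pi(w) \pi(z) = w \wedge z$ is a non-zero element of $I^2(A)$, by Corollaries \ref{cor:binary} and \ref{cor:descent}.
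\end{proof}
\begin{remark}
\label{rem:optimal}
The filtration cannot become constant any earlier, unless it is zero. Suppose that $A$ is any local ring with $I(A) = I^2(A)$. The signed discriminant vanishes on $I^2(A)$ and takes the value $u$ on $\form{1, -u}$, so every unit is a square. Then $W(A) = \Z/2$ by Fact \ref{fact:basic}(ii), and $I(A) = 0$.
\end{remark}

\section{A reduced ring of characteristic zero}
\label{sec:reduced}
Part of Corollary \ref{cor:descent} survives over an arbitrary local ring.
\begin{lemma}
\label{lem:general}
Let $R$ be a local ring and let $z \in R$. Let $\mathfrak{a}$ be the ideal of those $p$ in the maximal ideal of $R$ that satisfy $pz = 0$. For all $p, p', x \in \mathfrak{a}$ the following hold in $W(R)$:
\begin{enumerate}[label=(\roman*)]
\item $[p, z] + [p', z] = [p + p', z]$,
\item $[xp, z] = (\form{1 + x} - \form{1}) [p, z]$.
\end{enumerate}
In particular, $[x_1 \cdots x_n, z] \in I^n(R)$ for all $x_1, \ldots, x_n \in \mathfrak{a}$.
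\end{lemma}
\begin{proof}
\underline{(i)} Let $e, f$ and $e', f'$ be the standard bases of $[p, z]$ and $[p', z]$, and let $b$ be the orthogonal sum of these forms. The vectors $e + e'$ and $f$ span a copy of $[p + p', z]$, which splits off because it is unimodular. Put $g = f' - f + ze$. Then
\[
b(g, e + e') = zp = 0, \qquad b(g, f) = -z + z = 0, \qquad b(g, g) = 2z - 2z + z^2 p = 0.
\]
So the orthogonal complement, which has rank $2$, contains the unimodular isotropic vector $g$. It is therefore metabolic.

\underline{(ii)} Put $u = 1 + x$, so that $uz = z$. Multiplying the form $[p, z]$ by $u$ and its second basis vector by $u^{-1}$ shows that $\form{u} [p, z] = [up, u^{-1} z] = [p + xp, z]$. Now apply (i).

The last statement follows from (ii) by induction, as $[x_1, z] \in I(R)$.
\end{proof}
\begin{repeated-theorem}[Theorem \ref{thm:reduced}]
There are a reduced, $\Z$-torsion-free local ring $R$ and a form of rank $2$ over $R$ whose class is a non-zero element of $\bigcap_{n \geq 1} I^n(R)$.
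\end{repeated-theorem}
\begin{proof}
Let
\[
D = \Z[w,\ x_{n,i} : n \geq 2,\ 1 \leq i \leq n] / (w - x_{n,1} \cdots x_{n,n} : n \geq 2).
\]
This is the tensor product over $\Z[w]$ of the rings $\Z[x_{n,1}, \ldots, x_{n,n}]$. Each of these is free over $\Z[w]$, with the monomials not divisible by $x_{n,1} \cdots x_{n,n}$ as a basis. So $D$ is free over $\Z[w]$ and embeds in $D[w^{-1}]$. The latter is the ring of Laurent polynomials over $\Z$ in $w$ and the $x_{n,i}$ with $i < n$. Hence $D$ is a domain of characteristic zero.

Let $\mathfrak{d} \subseteq D$ be the ideal generated by all the $x_{n,i}$, so that $D/\mathfrak{d} = \Z$. The ring
\[
R_0 = D[z]/(\mathfrak{d} z) = D \oplus z\Z[z]
\]
embeds in $D \times \Z[z]$, so it is reduced and $\Z$-torsion-free. The same then holds for its localisation $R$ at the maximal ideal generated by $2$, $\mathfrak{d}$ and $z$. By Lemma \ref{lem:general} we have $[w, z] \in I^n(R)$ for every $n$.

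It remains to show that $[w, z] \neq 0$. Take $k = \F_2$ and let $A$ be a rich algebra containing $k[\bar{w}, \bar{z}]/(\bar{w}^2, \bar{w}\bar{z}, \bar{z}^2)$. Applying Definition \ref{def:rich} repeatedly we can write $\bar{w}$, for each $n \geq 2$, as a product of $n$ elements of the maximal ideal that all annihilate $\bar{z}$. Sending the $x_{n,i}$ to these factors, $w$ to $\bar{w}$ and $z$ to $\bar{z}$ defines a local homomorphism $R \to A$. The image of $[w, z]$ in $W(A)$ is $[\bar{w}, \bar{z}]$, which is non-zero by Corollary \ref{cor:binary}.
\end{proof}
Both of our counterexamples to the intersection theorem use a non-zero element that lies in every power of the maximal ideal. A noetherian local ring has no such element, so the following is left open.
\begin{question}
\label{q:noetherian}
Is $\bigcap_{n \geq 1} I^n(A) = 0$ for every noetherian local ring $A$?
\end{question}
By Theorem \ref{thm:finite}, a positive answer cannot come from a lower bound on ranks that depends only on $n$.

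\section{Comparison to quadratic forms}
\label{sec:comparison}
We finish by proving the Hauptsatz for quadratic forms, and then point out the step that has no analogue for bilinear forms.
\begin{lemma}
\label{lem:generic-hyperbolic}
Let $R$ be a local ring of a smooth $\Z$-scheme, with fraction field $K$. A non-singular quadratic form of even rank over $R$ that is hyperbolic over $K$ is hyperbolic.
\end{lemma}
\begin{proof}
We may assume that the rank is $2m$ with $m \geq 1$. By Fact \ref{fact:orthogonal-group} the form gives an $\mathrm{O}_{2m}$-torsor that is trivial over $K$. The induced $\Z/2$-torsor is trivial over $K$, and hence over $R$, because $R$ is a normal domain. So our torsor is induced from an $\mathrm{SO}_{2m}$-torsor $T$. The Dickson invariant is surjective on $K$-points, so the map $H^1(K, \mathrm{SO}_{2m}) \to H^1(K, \mathrm{O}_{2m})$ has trivial kernel. Hence $T$ is trivial over $K$, and by Fact \ref{fact:grothendieck-serre} it is trivial.
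\end{proof}
\begin{repeated-theorem}[Theorem \ref{thm:quadratic}]
Let $A$ be any local ring and let $n \geq 1$. A non-singular quadratic form of rank less than $2^n$ whose class lies in $I_q^n(A)$ is hyperbolic. In particular, $\bigcap_{n \geq 1} I_q^n(A) = 0$.
\end{repeated-theorem}
\begin{proof}
Let $q$ be such a form. It has even rank, and there is an isometry
\begin{equation}
\label{eq:isometry}
q \perp \Hyp^r \;\cong\; \varphi_1 \perp \ldots \perp \varphi_t \perp \Hyp^s, \qquad \varphi_i = b_{i,1} \otimes \ldots \otimes b_{i,n-1} \otimes q_i,
\end{equation}
where the $b_{i,j}$ are bilinear forms of even rank and the $q_i$ are non-singular quadratic forms of even rank. Fix all these ranks. The coefficients of tuples $(q, b_{i,j}, q_i)$ with these ranks are parametrised by the open subscheme $Y$ of an affine space over $\Z$ on which all the determinants are invertible. Let $X \to Y$ be the scheme of isometries between the two sides of \eqref{eq:isometry} for the universal tuple. By Fact \ref{fact:orthogonal-group} it is \'etale locally on $Y$ isomorphic to a smooth group scheme. So $X$ is smooth over $\Z$.

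Our data give a morphism $\Spec A \to X$. It factors through $\Spec R$, where $R$ is the local ring of $X$ at the image of the closed point. So $q$ is the base change of a form $\tilde{q}$ over $R$ whose class lies in $I_q^n(R)$. The fraction field of $R$ has characteristic zero, and by Fact \ref{fact:hauptsatz} the form $\tilde{q}$ is hyperbolic over it. By Lemma \ref{lem:generic-hyperbolic} it is hyperbolic over $R$, and so $q$ is hyperbolic. The final claim follows by taking $n$ large.
\end{proof}
\begin{corollary}
\label{cor:non-dyadic}
Let $A$ be a local ring in which $2$ is invertible. A form whose class is a non-zero element of $I^n(A)$ has rank at least $2^n$, and $\bigcap_{n \geq 1} I^n(A) = 0$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:quadratic} and the identification of $I_q^n(A)$ with $I^n(A)$.
\end{proof}
\begin{remark}
The scheme $X$ in the proof of Theorem \ref{thm:quadratic} can also be defined for bilinear forms, but then it need not be smooth at the prime $2$. The reason is visible in the proof of Lemma \ref{lem:metabolic}: in characteristic $2$, moving a vector $f$ to $f + tg$ with $t^2 = 0$ does not change $b(f, f)$. So infinitesimal changes of basis cannot correct the diagonal of a Gram matrix, and isometries need not lift along nilpotent thickenings. By Theorem \ref{thm:structure}, it is exactly these diagonal entries that the Witt ring of a Frobenius-trivial algebra records.
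\end{remark}

\end{document}
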